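\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\tQ}{\widetilde Q}

\title{A metallic Hartree--Fock ground state\\ with unscreened Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Overhauser showed that the Coulomb exchange term makes the Fermi sphere of the
electron gas unstable at every density. We prove that this instability is not
shared by all Fermi surfaces. We consider the half-filled nearest-neighbour kagome
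lattice with staggered flux $\pm\pi/2$ and the full Coulomb interaction, either as
a single layer or as a three-dimensional stack of layers. At weak coupling, its
Hartree--Fock ground state is a translation-invariant paramagnetic metal.

No periodicity is imposed on the competitors: the minimizers of large finite
samples converge to this metal. In particular, the thermodynamic limit is given by
the periodic Hartree--Fock model for this crystal.

The proof combines a fixed point argument with an exchange inequality for Fermi
surfaces without opposite velocities, whose logarithmic term exactly matches that
of the self-energy.
\end{abstract}

\section{Introduction}

We ask whether the ground state of an infinite Coulomb system can be a metal in
Hartree--Fock (HF) theory.

In the HF model, the electrons are described by a one-particle density matrix
$0\le\gamma\le1$. For finitely many electrons with repulsive interactions, Lieb
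\cite{Lieb} showed that the lowest energy is reached among projectors. Bach, Lieb,
Loss and Solovej \cite{BLLS} showed that the exchange term separates the occupied
levels from the empty ones. Their gap depends on the size of the system, so it
does not exclude a Fermi surface in the thermodynamic limit.

For crystals, Catto, Le Bris and Lions \cite{CLL} introduced a periodic HF
functional and proved that it has a minimizer. They obtained the thermodynamic
limit when the exchange term is dropped, and left open whether the periodic model
describes large samples when it is kept. Ghimenti and Lewin \cite{GL} proved that
periodic minimizers are projectors. Such a minimizer may have a Fermi surface, but
it is only compared with states of the same period.

For metals this restriction is serious. Overhauser \cite{Ov1,Ov2} showed that a
density wave coupling two opposite points of the Fermi sphere lowers the HF energy
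of the electron gas, however high the density. Gontier, Hainzl and Lewin
\cite{GHL} proved that the gain is exponentially small at high density. Numerical
studies find states of broken symmetry which keep a part of the Fermi surface
\cite{BDDH,ZC,BDBH}, but these are not known to be true ground states.

The closest positive results concern systems without a Fermi surface. Hainzl,
Lewin and Solovej \cite{HLSo} proved that the HF vacuum of quantum electrodynamics
is translation invariant. Hainzl, Lewin and Sparber \cite{HLSp} did the same for
graphene at weak coupling, where the Fermi level meets the bands at isolated
points. Both proofs use Kato's inequality to bound the exchange energy of a
perturbation by its kinetic energy, as in \cite{BBHS}. That inequality fails when
the kinetic energy vanishes on a hypersurface. To our knowledge, no state with a
Fermi surface has been shown to be an HF ground state for the unscreened Coulomb
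interaction.

Here we give such a state. The one-body Hamiltonian is a model from the theory of
chiral spin liquids \cite{BKDTL,BLM,PB}. Its Fermi surface consists of three
straight lines fixed by symmetry, and the velocities on these lines make angles of
$120^\circ$. Thus no two Fermi velocities are opposite. Asymmetric Fermi surfaces
have been used to suppress other instabilities by Feldman, Kn\"orrer and Trubowitz
\cite{FKT} and by Sur and Lee \cite{SL}. In our problem the absence of opposite
velocities is not enough by itself, since the exchange energy of a deformation of
a single line still diverges logarithmically relative to its kinetic energy. We
show that the self-energy compensates this divergence, for perturbations of
arbitrary size.

\section{Description of the model and main results}

Let $e_1,e_2,e_3\in\R^2$ be unit vectors with $e_1+e_2+e_3=0$, and let
$\Lambda=2\Z e_1+2\Z e_2$. The kagome lattice is
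$\mathcal L=\mathcal L_1\cup\mathcal L_2\cup\mathcal L_3$, where
$\mathcal L_j=e_j+\Lambda$. The hopping operator on $\ell^2(\mathcal L)$ is
\[
h(x,y)=\begin{cases}
 i/2&\text{if }x-y\in\{e_1,e_2,e_3\},\\
 -i/2&\text{if }y-x\in\{e_1,e_2,e_3\},\\
 0&\text{otherwise.}\end{cases}
\]
The crystal $\mathcal X\subset\R^3$ is either the layer $\mathcal L\times\{0\}$ or
the stack $\mathcal L\times\Z$. In the second case the layers interact only
through the Coulomb force. The electrons have spin $1/2$, so the one-particle
space is $\ell^2(\mathcal X;\C^2)=\ell^2(\mathcal L)\otimes\mathfrak k$, with
$\mathfrak k=\C^2$ or $\mathfrak k=\ell^2(\Z;\C^2)$. We identify an operator $A$
on $\ell^2(\mathcal L)$ with $A\otimes1$.

\subsection{Functional framework}

For $\xi\in\R^2$ we put $\theta_j(\xi)=\xi\cdot e_j$. The reciprocal lattice is
$\Lambda^*=\{\xi:\theta_j\in\pi\Z\text{ for all }j\}$. Its Voronoi cell
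$\mathcal Z$ lies in the disc $|\xi|\le2\pi/3$. A bounded operator $A$ on
$\ell^2(\mathcal L)$ that commutes with the translations of $\Lambda$ has a
$3\times3$ symbol $A(\xi)$, determined by
\[
A(x,y)=\fint_{\mathcal Z}e^{i\xi\cdot(x-y)}A_{jk}(\xi)\,d\xi
\qquad(x\in\mathcal L_j,\ y\in\mathcal L_k)
\]
and by the quasi-periodicity
\begin{equation}\label{eq:qp}
A(\xi+\mathbf k)=\epsilon_{\mathbf k}A(\xi)\epsilon_{\mathbf k},\qquad
\epsilon_{\mathbf k}=\operatorname{diag}(e^{i\theta_j(\mathbf k)}),\quad
\mathbf k\in\Lambda^* .
\end{equation}
We use the same letter for an operator and its symbol. For instance,
\[
h(\xi)=\begin{pmatrix}0&\sin\theta_3&\sin\theta_2\\ \sin\theta_3&0&\sin\theta_1\\
\sin\theta_2&\sin\theta_1&0\end{pmatrix},\qquad
\det h(\xi)=2\sin\theta_1\sin\theta_2\sin\theta_3 .
\]
The \emph{Fermi lines} are the sets $\{\theta_j\in\pi\Z\}$. Away from them,
$h(\xi)$ has $N(\xi)$ negative eigenvalues, where $N=2$ if $\det h>0$ and $N=1$ if
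$\det h<0$. Let $\tau_j\in[-\pi/2,\pi/2)$ be $\theta_j$ reduced modulo $\pi$, and
set
\[
d_j=|\tau_j|,\qquad d=\min(d_1,d_2,d_3),\qquad r=\dist(\xi,\Lambda^*).
\]
Then $d\le r\le2\max(d_j,d_k)$ for $j\ne k$. We write
$\langle z\rangle=(1+|z|^2)^{1/2}$, and $\|\cdot\|_2$ for the Hilbert--Schmidt
norm. The letters $C$ and $c$ denote positive constants independent of the
coupling $\alpha$.

\subsection{The HF model}

Let $w(x)=1/|x|$ for $x\ne0$, and fix an on-site value $w(0)=w_0\ge2$. The direct
and exchange terms are
\[
D(\rho)=\sum_{x,y\in\mathcal X}w(x-y)\rho(x)\rho(y),\qquad
X(g)=\sum_{x,y\in\mathcal X}w(x-y)\,\|g(x,y)\|_2^2 ,
\]
where $g(x,y)$ is a $2\times2$ spin matrix. Smearing each charge over a sphere of
radius $1/2$ and using Newton's theorem, we see that $D\ge0$.

Each site carries a fixed positive unit charge. For a finite set
$B\subset\mathcal X$, the HF energy of a density matrix $g$ on $\ell^2(B;\C^2)$
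and the ground-state energy of the neutral sample are
\[
\mathcal E_B(g)=\Tr(hg)+\frac\alpha2D(\rho_g-\one_B)-\frac\alpha2X(g),\qquad
I_B=\min\{\mathcal E_B(g):0\le g\le1,\ \Tr g=|B|\},
\]
where $\rho_g(x)=\Tr_{\C^2}g(x,x)$ and $\alpha>0$.

If $\gamma$ is a state of the infinite crystal with $\rho_\gamma\equiv1$, its
mean-field operator is $H_\gamma(x,y)=h(x,y)-\alpha w(x-y)\gamma(x,y)$. We call an
operator $Q$ \emph{admissible} if it has finite rank and $0\le\gamma+Q\le1$.
Replacing $\gamma$ by $\gamma+Q$ changes the energy by
\begin{equation}\label{eq:rel}
\Tr(H_\gamma Q)+\frac\alpha2D(\rho_Q)-\frac\alpha2X(Q).
\end{equation}

\subsection{Main results}

\begin{theorem}[A metallic ground state]\label{th:main}
There are $\alpha_0,c>0$, depending only on $w_0$, with the following property.
For $0<\alpha\le\alpha_0$ there is a translation-invariant projector $\gamma$ on
$\ell^2(\mathcal L)$ with $\gamma(x,x)=1/2$ such that
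$H:=H_\gamma+\alpha w_0/2$ satisfies:
\begin{enumerate}
\item[(i)] $\gamma=\one_{(-\infty,0)}(H)$, and $\gamma(\xi)$ has rank $N(\xi)$.
The middle eigenvalue $\lambda_2(\xi)$ of $H(\xi)$ vanishes exactly on the Fermi
lines. If $\theta_j(\xi^0)\in\pi\Z$ and $\xi^0\notin\Lambda^*$, then
\[
\lambda_2(\xi^0+\tau e_j)\sim\frac\alpha\pi\,\tau\log\frac1{|\tau|}
\qquad(\tau\to0).
\]
\item[(ii)] For every admissible $Q$ on $\ell^2(\mathcal X;\C^2)$,
\begin{equation}\label{eq:main}
\Tr(HQ)-\frac\alpha2X(Q)\ge c\,\Tr(d\,Q^2).
\end{equation}
\end{enumerate}
In particular, \eqref{eq:rel} is strictly positive for every admissible $Q\ne0$
with $\Tr Q=0$.
\end{theorem}

A sequence of finite sets $B_n\subset\mathcal X$ is a \emph{van Hove sequence} if,
for every fixed $R$, only $o(|B_n|)$ points of $B_n$ lie within distance $R$ of
$\mathcal X\setminus B_n$.

\begin{theorem}[Thermodynamic limit]\label{th:limit}
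Let $0<\alpha\le\alpha_0$ and let $(B_n)$ be a van Hove sequence. Then, for any
site $x$,
\[
\lim_{n\to\infty}\frac{I_{B_n}}{|B_n|}
=\sum_{y\in\mathcal X}\Big(\Tr_{\C^2}\big(h(x,y)\gamma(y,x)\big)
-\frac\alpha2w(x-y)\|\gamma(x,y)\|_2^2\Big).
\]
If $g_n$ is a minimizer for $I_{B_n}$, or a neutral state with energy
$I_{B_n}+o(|B_n|)$, then
\[
\|g_n-\one_{B_n}\gamma\one_{B_n}\|_2^2=o(|B_n|).
\]
\end{theorem}

\begin{remark}
The limit above is the periodic HF energy of $\gamma$ per site. The second
statement excludes every spin or charge density wave of non-vanishing amplitude,
commensurate or not. For the stack, the Fermi surface consists of three planes,
and coherence between different layers is excluded as well.
\end{remark}

\begin{remark}
No parameter is tuned. The proof uses only three properties of $h$: the symmetries
\eqref{eq:sym}, the inclusion $h'(0)\in\Gamma$ of Section~\ref{sec:cone}, and
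Lemma~\ref{lem:model}. The last two persist under $C^3$-small perturbations of the
symbol within the symmetry class, and so do both theorems.
\end{remark}

\begin{remark}
The model is a lattice model and breaks time reversal. We make no claim about the
electron gas or about crystals with a real one-body Hamiltonian, where the points
$\xi$ and $-\xi$ of the non-interacting Fermi surface carry opposite velocities.
\end{remark}

The proof of Theorem~\ref{th:main} compares two logarithms. At distance $d_j$ from
a Fermi line, the self-energy adds $\frac\alpha\pi d_j\log(r/d_j)$ to $|H|$. The
exchange energy of a perturbation is bounded by the same quantity, with the same
constant, plus a term that the kinetic energy absorbs for small $\alpha$. This
bound rests on the Pauli principle and on the fact that all the states on one line
move in the same direction. Most of the technical work is caused by the point
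$\xi=0$, where the three lines and the three bands meet.

\emph{Organisation of the paper.} Section~\ref{sec:tools} states the two
estimates, and Section~\ref{sec:proof} deduces the theorems from them. They are
proved in Sections~\ref{sec:scf} and~\ref{sec:exch}. The appendix contains a lemma
on H\"older multipliers.

\section{The mean-field operator and the exchange energy}\label{sec:tools}

For $0<\delta<1/4$, consider the three disjoint cones
$\mathcal C_j=\{\xi:r>0,\ d_j\le\delta r\}$. On $\mathcal C_j$ we have
$d_j<\pi/4$.

\begin{proposition}[Self-consistent state]\label{prop:scf}
There is $\delta\in(0,1/4)$ such that, for all small $\alpha$, there is a
translation-invariant projector $\gamma$ with $\gamma(x,x)=1/2$ that satisfies
Theorem~\ref{th:main}(i). It is also invariant under the rotation by $2\pi/3$. On
$\mathcal C_j$ the eigenvalue $\lambda_2$ is simple. Its eigenprojector $P_j$
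satisfies, for $\xi,\xi'\in\mathcal C_j$,
\begin{equation}\label{eq:P}
\gamma P_j=\one_{\{\tau_j<0\}}P_j\ \text{ a.e.},\qquad
\|P_j(\xi)-P_j(\xi')\|\le C\Big(\frac{|\xi-\xi'|}{r(\xi)}\Big)^{3/4}.
\end{equation}
Moreover,
\begin{equation}\label{eq:band}
|\lambda_2|\ge\frac\alpha\pi\,d_j\log\frac r{d_j}+c\,d_j\qquad\text{on }\mathcal C_j .
\end{equation}
The two other eigenvalues, and $\lambda_2$ outside the cones, have modulus at
least $c\,r$.
\end{proposition}

Fix a Lipschitz function $\vartheta$ with values in $[0,\pi/2]$, equal to $0$ on
$[0,\delta/2]$ and to $\pi/2$ on $[\delta,\infty)$. We set
\[
V_j=\cos\vartheta(d_j/r)\,P_j\quad(j=1,2,3),\qquad
V_0=\Big(1-\sum_{j=1}^3V_j^2\Big)^{1/2},
\]
and, with $d_0:=r$,
\[
T=\sum_{a=0}^3d_aV_a^2\ \ge\ d .
\]
All these operators commute with $\gamma$. For an admissible $Q$, let
$\tQ=(1-\gamma)Q(1-\gamma)-\gamma Q\gamma$. As in \cite{BBHS}, the inequality
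$(\gamma+Q)^2\le\gamma+Q$ gives the first of the two relations
\begin{equation}\label{eq:tQ}
Q^2\le\tQ,\qquad \Tr(AQ)=\Tr\big(A(1-2\gamma)\tQ\big)\quad\text{if }[A,\gamma]=0 .
\end{equation}

\begin{proposition}[Exchange inequality]\label{prop:exch}
For every admissible $Q$,
\[
\frac12X(Q)\le\frac1\pi\sum_{j=1}^3\Tr\Big(d_j\log\frac r{d_j}\,V_j^2\,\tQ\Big)
+C\Tr(T\tQ).
\]
\end{proposition}

\section{Stability and thermodynamic limit}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (i) is contained in Proposition~\ref{prop:scf}. On $\mathcal C_j$, the
restriction of $T$ to the range of $P_j$ is at most $2d_j/\delta$, because
$V_j=P_j$ when $d_j\le\delta r/2$. In all other cases $T=r$.
Proposition~\ref{prop:scf} therefore gives
\[
|H|\ge\frac\alpha\pi\sum_{j=1}^3d_j\log\frac r{d_j}\,V_j^2+c\,T .
\]
By \eqref{eq:tQ}, $\Tr(HQ)=\Tr(|H|\tQ)$. When we subtract the bound of
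Proposition~\ref{prop:exch}, the logarithms cancel:
\[
\Tr(HQ)-\frac\alpha2X(Q)\ge(c-C\alpha)\Tr(T\tQ).
\]
For small $\alpha$ this implies \eqref{eq:main}, since $T\ge d$ and $\tQ\ge Q^2$.
The last assertion follows from $D\ge0$ and from $d>0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Write $B=B_n$ and $\gamma_B=\one_B\gamma\one_B$, which is a neutral state. The
kernel of a bounded translation-invariant operator $A$ has square-summable rows.
Hence $\|\one_BA\one_{B^c}\|_2^2=o(|B|)$. For the same reason,
$\mathcal E_B(\gamma_B)/|B|$ converges to the sum in the statement, which does not
depend on $x$ by symmetry.

Let $g$ be any neutral state on $B$. Put
\[
R=g-\gamma_B,\qquad Y=\one_B\gamma\one_{B^c}+\one_{B^c}\gamma\one_B,\qquad Q=R-Y .
\]
Then $Q$ is admissible, because $\gamma+Q=g\oplus\gamma_{B^c}$. The kernels of $R$
and $Y$ have disjoint supports, so $X(R)\le X(Q)$. Using $\Tr R=0$, $D\ge0$ and
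\eqref{eq:main}, we find
\begin{align*}
\mathcal E_B(g)-\mathcal E_B(\gamma_B)
&=\Tr(HR)+\frac\alpha2D(\rho_R)-\frac\alpha2X(R)\\
&\ge c\Tr(d\,Q^2)+\Tr(HY).
\end{align*}
Here $|\Tr(HY)|\le2\|\one_BH\one_{B^c}\|_2\|\one_B\gamma\one_{B^c}\|_2=o(|B|)$.
This proves $I_B=\mathcal E_B(\gamma_B)+o(|B|)$, and also $\Tr(d\,Q^2)=o(|B|)$ when
$g=g_n$. Finally, since $\|R\|\le1$, we have for every $\varepsilon>0$
\[
\|R\|_2\le\|\one_{\{d\ge\varepsilon\}}Q\|_2+\|Y\|_2
+\|\one_{\{d<\varepsilon\}}\one_B\|_2\le o(|B|^{1/2})+C(\varepsilon|B|)^{1/2}.
\qedhere
\]
\end{proof}

\section{Existence of the self-consistent state}\label{sec:scf}

This section contains the proof of Proposition~\ref{prop:scf}. The unknown is
$S=1-2\gamma$.

A permutation $\sigma$ of $\{1,2,3\}$ acts on $\C^3$ by permuting coordinates, and
on $\R^2$ as the isometry which permutes the $e_j$. Let $\mathcal S$ be the space
of bounded real symmetric symbols that satisfy \eqref{eq:qp} and
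\begin{equation}\label{eq:sym}
A(-\xi)=-A(\xi),\qquad A(\sigma\xi)=\sigma A(\xi)\sigma^{-1}.
\end{equation}
It contains $h$, and every $A\in\mathcal S$ has $A(x,x)=0$. On the line
$\theta_1=0$, the transposition $(23)$ sends $\xi$ to $-\xi$. So a continuous
matrix function satisfying \eqref{eq:sym} vanishes at $0$, and its spectrum has
the form $\{-\lambda,0,\lambda\}$ on each line $\theta_j=0$. This is the symmetry
protection of the Fermi lines observed in \cite{BLM,PB}.

Choose a smooth radial function on $\R^2$ equal to $1/|x|$ for $|x|\ge1/2$, and
write it as $\int K(p)e^{ip\cdot x}dp$. Then $K(p)-1/(2\pi|p|)$ is smooth, and $K$
and its derivatives decay rapidly at infinity. For $S\in\mathcal S$ and
$\gamma=(1-S)/2$, the operator $H_\gamma+\alpha w_0/2$ has the continuous symbol
\[
H=h+\frac\alpha2K*S\in\mathcal S .
\]
We have to solve $S=\sgn H$.

\subsection{An invariant cone of velocities}\label{sec:cone}

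The linear real symmetric matrix functions satisfying \eqref{eq:sym} form the
plane $\mathcal V$ of maps
\[
L(\xi)=\begin{pmatrix}s\theta_1&t\theta_3&t\theta_2\\ t\theta_3&s\theta_2&t\theta_1\\
t\theta_2&t\theta_1&s\theta_3\end{pmatrix},\qquad s,t\in\R .
\]
We give $\mathcal V$ the scalar product
$\fint_{\mathbb S^1}\Tr L(\omega)L'(\omega)\,d\omega$. Then
$\big((s+2t)/\sqrt2,\ t-s\big)$ are orthonormal coordinates. In the corresponding
polar coordinates $(m,\varphi)$,
\begin{equation}\label{eq:det}
\Tr L(\xi)=0,\qquad \Tr L(\xi)^2=m^2|\xi|^2,\qquad
\det L(\xi)=\sqrt2\,m^3\cos\varphi\sin^2\varphi\;\theta_1\theta_2\theta_3 .
\end{equation}
Let $\Gamma$ be the closed convex cone $\{\pi/6\le\varphi\le\pi/3\}$. The
derivative $h'(0)$ has $s=0$ and $t=1$. Thus $m=\sqrt3$ and
$\tan\varphi=1/\sqrt2$, so that $h'(0)$ lies in the interior of $\Gamma$.

\begin{lemma}\label{lem:cone}
Define $G(L)\in\mathcal V$ by
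$G(L)(\xi)=\fint_{\mathbb S^1}(\omega\cdot\xi)\sgn L(\omega)\,d\omega$. Then $G$
maps $\Gamma\setminus\{0\}$ into a compact subset of the interior of $\Gamma$.
\end{lemma}

\begin{proof}
The function $\mathcal N(L)=\fint\Tr|L(\omega)|\,d\omega$ is a norm on
$\mathcal V$, and $G=\frac12\nabla\mathcal N$ on $\Gamma\setminus\{0\}$. Write
$\mathcal N=m\,\nu(\varphi)$. Since $L$ is traceless, $\Tr|L(\omega)|$ is twice
the largest root of $\lambda^3-\frac12m^2\lambda-|\det L(\omega)|$. This root is
simple and has a positive derivative with respect to $|\det L(\omega)|$. By
\eqref{eq:det}, $\nu$ is smooth on $(0,\pi/2)$ and $\nu'$ has the sign of
$(\cos\varphi\sin^2\varphi)'$. Hence $\nu'(\pi/6)>0>\nu'(\pi/3)$.

The polar angle of $\nabla\mathcal N$ is $\varphi+\arctan(\nu'/\nu)$. It is
non-decreasing in $\varphi$ because $\mathcal N$ is convex. It exceeds $\pi/6$ at
$\varphi=\pi/6$ and is less than $\pi/3$ at $\varphi=\pi/3$. Since $G$ is
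continuous, non-zero and homogeneous of degree $0$, the lemma follows.
\end{proof}

\subsection{The mean-field operator at a given scale}

For $S\in\mathcal S$ and almost every $\varrho>0$, define $g_\varrho\in\mathcal V$
by $g_\varrho(\xi)=\fint(\omega\cdot\xi)S(\varrho\omega)\,d\omega$. Given a small
number $r_0$, let
\[
\mathcal K=\{S\in\mathcal S:\ \|S\|_\infty\le1,\ g_\varrho\in\Gamma
\text{ for a.e. }\varrho<r_0\}.
\]
This set is convex and weak-$*$ compact, and it contains $0$. In the rest of this
section, $S\in\mathcal K$ and $0<r\le2\pi/3$. All estimates are uniform in $S$ and
$r$. Constants may depend on $r_0$ unless they are called absolute.

Put $A_r=\frac12\int_r^{r_0}g_\varrho\,d\varrho/\varrho$ for $r<r_0$, and $A_r=0$
otherwise. Then $L_r=h'(0)+\alpha A_r$ belongs to $\Gamma$, and its norm $m_r$ is
at least $\sqrt3$. On the annulus $\mathcal A=\{3/4\le|\zeta|\le5/4\}$ we compare
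\[
\mathfrak H_r(\zeta)=\frac{H(r\zeta)}{r\,m_r}\qquad\text{with}\qquad
\mathfrak h_r(\zeta)=\frac{h_r(r\zeta)}{r\,m_r},\quad h_r=h+\alpha A_r .
\]

\begin{lemma}\label{lem:model}
If $r_0$ is small, then $\mathfrak h_r$ is bounded in $C^2(\mathcal A)$, and its
eigenvalues satisfy
\[
\mu_1\le-c,\qquad \mu_2=-q\,\theta_1\theta_2\theta_3,\qquad \mu_3\ge c,
\]
where $q$ is a continuous function with $c\le q\le C$.
\end{lemma}

\begin{proof}
The matrix $\mathfrak h_r$ is traceless, and $\mu_2=\det\mathfrak h_r/(\mu_1\mu_3)$.
So it suffices to bound $\|\mathfrak h_r\|$ and
$\det\mathfrak h_r/(\theta_1\theta_2\theta_3)$ from below. For $r\ge r_0$ this
follows from the formula for $h$, since $|r\theta_j|\le5\pi/6$ on $\mathcal A$.

For $r<r_0$ we have, with an absolute constant,
\begin{equation}\label{eq:lin}
\|\mathfrak h_r-L_r/m_r\|_{C^2(\mathcal A)}\le Cr_0^2 .
\end{equation}
By symmetry, $\det\mathfrak h_r$ vanishes on the three lines, and these do not
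meet in $\mathcal A$. Hence $\det\mathfrak h_r/(\theta_1\theta_2\theta_3)$ is
continuous and lies within $Cr_0^2$ of the positive constant given by
\eqref{eq:det}.
\end{proof}

\begin{lemma}\label{lem:self}
For $|\xi|,|\xi'|\le2r$,
\begin{multline}\label{eq:self}
H(\xi)-H(\xi')=h_r(\xi)-h_r(\xi')\\
+\frac\alpha{4\pi}\int_{|\eta|\le4r}\Big(\frac1{|\xi-\eta|}-\frac1{|\xi'-\eta|}\Big)
S(\eta)\,d\eta+O(\alpha|\xi-\xi'|).
\end{multline}
Consequently, $\|\mathfrak H_r-\mathfrak h_r\|_{C^{3/4}(\mathcal A)}\le C\alpha$.
\end{lemma}

\begin{proof}
For $|\eta|\le4r$, the smooth part of $K$ contributes $O(\alpha|\xi-\xi'|)$. For
$|\eta|>4r$,
\[
K(\xi-\eta)-K(\xi'-\eta)=(\xi-\xi')\cdot\nabla K(-\eta)
+O\big(r|\xi-\xi'|\,|\eta|^{-3}\big),
\]
and the remainder has integral $O(|\xi-\xi'|)$. With an error of the same size, we
may replace $\nabla K(-\eta)$ by $\eta/(2\pi|\eta|^3)$ and the domain by
$\{r<|\eta|<r_0\}$. The result is $\alpha A_r(\xi-\xi')$, which proves
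\eqref{eq:self}.

The integral in \eqref{eq:self} is at most $C|\xi-\xi'|\log(8r/|\xi-\xi'|)$, hence
at most $Cr^{1/4}|\xi-\xi'|^{3/4}$. Together with $H(0)=h_r(0)=0$, this gives the
last assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:scf}}

\textbf{A fixed point.} Let $\xi=r\omega\in\mathcal Z$, $|\omega|=1$, lie off the
Fermi lines. By Lemma~\ref{lem:model}, $\mathfrak h_r(\omega)$ has $N(\xi)$
negative eigenvalues, and they are at distance at least $c$ from the positive
ones. By Lemma~\ref{lem:self}, for small $\alpha$ the spectral projector
$\Pi(\xi)$ of $H(\xi)$ on its $N(\xi)$ lowest eigenvalues is well defined. We
extend it by \eqref{eq:qp} and set $\Phi(S)=1-2\Pi\in\mathcal S$.

For $r<r_0$, \eqref{eq:lin} and Lemma~\ref{lem:self} give
\[
\|\Phi(S)(r\omega)-\sgn L_r(\omega)\|\le C'r_0^2+C\alpha
\]
with $C'$ absolute. We choose first $r_0$ and then $\alpha$ small. By
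Lemma~\ref{lem:cone}, $\Phi$ then maps $\mathcal K$ into itself. If $S_n\to S$ in
the weak-$*$ topology, then $K*S_n\to K*S$ pointwise, so $\Phi(S_n)\to\Phi(S)$
almost everywhere. The Schauder--Tychonoff theorem provides a fixed point $S$. We
put $\gamma=(1-S)/2$.

It remains to estimate the eigenvalues of $H$ and to check that their signs agree
with $S$.

\medskip\noindent
\textbf{The middle band in the cones.} Let $\xi=\xi^0+\tau e_j\in\mathcal Z$, where
$\theta_j(\xi^0)=0$, $r=|\xi|$ and $|\tau|\le\delta r$. By
Lemmas~\ref{lem:model} and~\ref{lem:self}, there is $\delta_0>0$ such that, for
$\delta\le\delta_0/2$, the eigenvalues of $H(\eta)$ are separated by $c\,r\,m_r$ on
the disc $|\eta-\xi^0|\le\delta_0r$. The Riesz formula shows that the middle
eigenprojector $P_j$ satisfies the H\"older bound in \eqref{eq:P} on this disc.
That bound is trivial for points at distance at least $\delta_0r/2$. Since $N=1$
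on the side $\theta_j>0$ and $N=2$ on the other side, we also have
$SP_j=\sgn(\theta_j)P_j$ on the disc. This proves \eqref{eq:P}.

Let $u$ be a unit vector in the range of $P_j(\xi^0)$. By symmetry,
$H(\xi^0)u=0$. Moreover, for $|\eta|\le4r$,
\[
S(\eta)u=\sgn(\theta_j(\eta))\,u+O\big((|\eta-\xi^0|/r)^{3/4}\big).
\]
We insert this in \eqref{eq:self} with $\xi'=\xi^0$. The difference of the two
kernels is $O(|\tau|\,|\eta-\xi^0|^{-2})$ for $|\eta-\xi^0|\ge2|\tau|$, and its
modulus has integral $O(|\tau|)$ over the remaining disc. So the error term
contributes $O(\alpha|\tau|)$.

In the main term we may, at the same cost, integrate over the square of side $2r$
centred at $\xi^0$ and parallel to the line. Let
$k(s)=\int_{-r}^r(s^2+y^2)^{-1/2}dy=2\log(r/|s|)+O(1)$. Then
\[
\int_{-r}^r\big(k(\tau-s)-k(s)\big)\sgn s\,ds
=2\int_0^\tau k(s)\,ds+O(|\tau|)=4\tau\log\frac r{|\tau|}+O(|\tau|).
\]
With $\partial=e_j\cdot\nabla$, we obtain
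\begin{equation}\label{eq:Hu}
H(\xi)u=\frac\alpha\pi\,\tau\log\frac r{|\tau|}\;u+\tau\,\partial h_r(\xi^0)u
+O(\alpha|\tau|+\tau^2).
\end{equation}

By Lemma~\ref{lem:model}, $\partial\mu_2\ge c$ on the line $\theta_j=0$. The
vector $u$ is within $C\alpha$ of a zero mode of $\mathfrak h_r(\xi^0/r)$. The
Hellmann--Feynman formula therefore gives
$\langle u,\partial h_r(\xi^0)u\rangle\ge c\,m_r$, while
$\|\partial h_r(\xi^0)\|\le Cm_r$. Take the scalar product of \eqref{eq:Hu} with a
unit vector $u'$ in the range of $P_j(\xi)$ such that $|u'-u|\le C\delta^{3/4}$.
For small $\delta$ and $\alpha$ we find
\begin{equation}\label{eq:l2}
\lambda_2(\xi)=\frac\alpha\pi\,\tau\log\frac r{|\tau|}+\tau\,v(\xi),\qquad
c\,m_r\le v(\xi)\le Cm_r .
\end{equation}

\medskip\noindent
\textbf{Conclusion.} Now $\delta$ is fixed. Outside the cones we have
$|\mu_2|\ge c\delta$, and everywhere $|\mu_1|,|\mu_3|\ge c$. By
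Lemma~\ref{lem:self}, for small $\alpha$ the corresponding eigenvalues of $H$ have
the same signs and have modulus at least $c\,r$. Together with \eqref{eq:l2}, this
shows that $S=\sgn H$. It also proves \eqref{eq:band} and the rest of
Theorem~\ref{th:main}(i). \qed

\section{Proof of the exchange inequality}\label{sec:exch}

We identify the one-particle space with $\ell^2(\Lambda;\C^3\otimes\mathfrak k)$ by
shifting $\mathcal L_j$ by $-e_j$. This conjugates all symbols by
$\operatorname{diag}(e^{i\theta_j})$. They become functions on the torus
$\mathbb T=\R^2/\Lambda^*$, and \eqref{eq:P} remains valid. For a weight $W$ on
$\Lambda$, let
\[
X_W(Q)=\sum_{x,y\in\Lambda}W(x-y)\|Q(x,y)\|_2^2 .
\]
Two sites whose cells differ by $z\in\Lambda$ interact by at most
$\langle z\rangle^{-1}+C\langle z\rangle^{-2}$, whatever their layers. Choose a
smooth radial function $\phi\ge0$, supported in the unit disc, which is the
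Fourier transform of a probability density $\check\phi$. From now on,
\[
W(z)=\int\kappa(p)e^{ip\cdot z}dp,\qquad
\kappa(p)=\phi(p)\Big(\frac1{2\pi|p|}+\frac{A}{|p|^{1/2}}\Big).
\]
Then $W=\check\phi*(|z|^{-1}+cA|z|^{-3/2})$. For a large constant $A$ we therefore
have $W\ge\langle z\rangle^{-1}$ and $X(Q)\le X_W(Q)$.

Let $\psi_n=\psi(2^nr)$, where $\psi\ge0$ is Lipschitz, is supported in $[1/2,2]$,
and satisfies $\sum_n\psi_n^2=1$. Only indices $n\ge-2$ occur. The operators
$V_{na}=\psi_nV_a$ satisfy
\begin{equation}\label{eq:V}
\sum_{n,a}V_{na}^2=1,\qquad
\|V_{na}(\xi)-V_{na}(\xi')\|\le C(2^n|\xi-\xi'|)^{3/4}.
\end{equation}
For $\nu=(n,a,m,b)$ we define
\[
Q_\nu=V_{na}QV_{mb},\qquad \ell_\nu=2^{-\max(n,m)},\qquad
t_\nu=\Tr(d_aQ_\nu Q_\nu^*)+\Tr(d_bQ_\nu^*Q_\nu).
\]
Note that
\begin{equation}\label{eq:t}
\sum_\nu t_\nu=2\Tr(TQ^2)\le2\Tr(T\tQ).
\end{equation}
We say that $\nu$ has \emph{type $j$} if $a=b=j\in\{1,2,3\}$. We need two more
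weights. The first is $\omega_\ell(z)=\ell\langle\ell z\rangle^{-5/4}$. For the
second, fix $k\ne j$, write $z=2z_1e_j+2z_2e_k$ with $z_1,z_2\in\Z$, and put
$\iota_j(z)=\one_{\{z_1=0\}}$.

The proposition follows from three lemmas.

\begin{lemma}[Localization]\label{lem:ims}
$\displaystyle X_W(Q)\le\sum_\nu X_W(Q_\nu)+C\sum_\nu X_{\omega_{\ell_\nu}}(Q_\nu)$.
\end{lemma}

\begin{lemma}[Blocks on one Fermi line]\label{lem:chiral}
For $j=1,2,3$,
\begin{align*}
\sum_{\nu\text{ of type }j}X_W(Q_\nu)
&\le\frac2\pi\Tr\Big(d_j\log\frac r{d_j}\,V_j^2\tQ\Big)+C\Tr(T\tQ),\\
\sum_{\nu\text{ of type }j}X_{\iota_j}(Q_\nu)&\le C\Tr(T\tQ).
\end{align*}
\end{lemma}

\begin{lemma}[Remaining terms]\label{lem:hardy}
If $\nu$ has type $j$, then
$X_{\omega_{\ell_\nu}}(Q_\nu)\le CX_{\iota_j}(Q_\nu)+Ct_\nu$. For every other
$\nu$, we have $X_W(Q_\nu)+X_{\omega_{\ell_\nu}}(Q_\nu)\le Ct_\nu$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:exch}]
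Insert Lemmas~\ref{lem:chiral} and~\ref{lem:hardy} into Lemma~\ref{lem:ims}, and
use \eqref{eq:t}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:chiral}}

We use a property familiar from the Luttinger model \cite{ML}: on a branch with a
single direction of motion, a momentum shift of the right sign cannot bring an
empty state onto an occupied one.

Let $R=(V_{nj}QV_{mj})_{n,m}$. This is a self-adjoint operator of finite rank on
the direct sum over $n$ of copies of the one-particle space. On this space,
consider the projectors
\[
\Pi_\pm=\bigoplus_n\one\{2^{-n-1}\le r\le2^{1-n},\ 0<\pm\tau_j<\pi/4\}.
\]
From $-\gamma\le Q\le1-\gamma$, \eqref{eq:P} and $\sum_nV_{nj}^2\le1$, we get
\[
-\Pi_-\le R\le\Pi_+ .
\]
Let $U_p$ be multiplication by $e^{ip\cdot x}$, and suppose that
$p_j:=p\cdot e_j\in[0,\pi/2]$. The symbol of $U_p\Pi_+U_p^*$ is supported where
$\theta_j\in(p_j,3\pi/4)$ modulo $\pi$. Hence $\Pi_-U_p\Pi_+U_p^*=0$. It follows
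that
\[
(\Pi_-+R)\;U_p(\Pi_+-R)U_p^*
\]
has finite rank. It is a product of two non-negative operators, so its eigenvalues
and its trace are non-negative. Expanding the trace gives
\begin{equation}\label{eq:pauli}
\Tr(RU_pRU_p^*)\le\Tr\big(R\,(U_p\Pi_+U_p^*-U_p^*\Pi_-U_p)\big).
\end{equation}

Only the diagonal blocks $V_{nj}QV_{nj}$ enter the right side. On the support of
$V_{nj}$, the $n$-th component of $U_p\Pi_+U_p^*$ vanishes unless $\tau_j>p_j$ and
$r(p)\le2^{2-n}\le8r$. The same holds for $U_p^*\Pi_-U_p$ with $\tau_j<-p_j$.
Since $(1-2\gamma)V_j=\sgn(\tau_j)V_j$, \eqref{eq:tQ} and \eqref{eq:pauli} yield
\begin{equation}\label{eq:p}
\sum_{x,y}e^{ip\cdot(x-y)}\|R(x,y)\|_2^2
\le\Tr\big(\one\{d_j\ge|p_j|,\ 8r\ge r(p)\}\,V_j^2\,\tQ\big).
\end{equation}
Both sides are even in $p$, so \eqref{eq:p} holds whenever $|p_j|\le\pi/2$.

We integrate \eqref{eq:p} against $\kappa\ge0$. On the support of $\kappa$ we have
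$r(p)=|p|$, and
\[
\int_{|p_j|\le d_j,\ |p|\le8r}\kappa(p)\,dp
\le\int_{-d_j}^{d_j}\Big(\frac1\pi\log\frac r{|s|}+C\Big)ds
\le\frac2\pi\,d_j\log\frac r{d_j}+Cd_j .
\]
This proves the first inequality. For the second, we average \eqref{eq:p} over the
segment $\{p\cdot e_k=0,\ |p_j|\le\pi/2\}$. The average of $e^{ip\cdot z}$ is
$\iota_j(z)$, and the right side becomes at most $\frac2\pi\Tr(d_jV_j^2\tQ)$. \qed

\subsection{Proof of Lemma~\ref{lem:hardy}}

We separate the total momentum $q\in\mathbb T$. To a Hilbert--Schmidt operator $Q$
we associate
\[
f(z)=\sum_ye^{-iq\cdot(y+z)}Q(y+z,y),\qquad
\hat f(\xi)=\sum_ze^{-i\xi\cdot z}f(z).
\]
We write $|f(z)|$ for the Hilbert--Schmidt norm. Then
$X_W(Q)=\fint_{\mathbb T}\langle f,Wf\rangle\,dq$, and similarly for the other
weights. The block $Q_\nu$ corresponds to $f_\nu=M_\nu f$, where
\[
\widehat{M_\nu f}(\xi)=V_{na}(\xi+q)\hat f(\xi)V_{mb}(\xi).
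\]
Moreover,
$t_\nu=\fint\fint\big(d_a(\xi+q)+d_b(\xi)\big)|\hat f_\nu(\xi)|^2d\xi\,dq$.

Suppose that $\nu$ has none of the three types. Then either one of $a,b$ is zero,
or they label two transversal lines. In both cases there is $\xi_q$ such that
\[
d_a(\xi+q)+d_b(\xi)\ge\tfrac12\,r(\xi-\xi_q).
\]
We have $\int\kappa(p)\,r(\xi-p)^{-3/2}dp\le Cr(\xi)^{-1/2}$. The Schur test with
the weight $r(\xi-\xi_q)^{-3/2}$ gives Kato's inequality in the form
\[
\langle f_\nu,Wf_\nu\rangle\le C\fint r(\xi-\xi_q)|\hat f_\nu(\xi)|^2d\xi .
\]
Since $\omega_\ell\le C\langle z\rangle^{-1}\le CW$, the second assertion follows.

Now let $\nu$ have type $j$, and write $\ell=\ell_\nu$. Passing to the adjoint if
necessary, we may assume that $m\ge n$. Then $d_j(\xi)\le2\ell$ on the support of
$\hat f_\nu$. Let $F(z_1)=f_\nu(z_1,\cdot)$, viewed as an $\ell^2$ sequence in
$z_2$. The variable dual to $z_1$ is $2\theta_j$. By the Cauchy--Schwarz
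inequality in $\tau_j$,
\begin{align*}
\|F(z_1)-F(0)\|^2
&\le C\int_{|\tau|\le2\ell}\frac{|e^{2iz_1\tau}-1|^2}{|\tau|}\,d\tau\;
\fint d_j|\hat f_\nu|^2d\xi\\
&\le C\log(2+\ell|z_1|)\fint d_j|\hat f_\nu|^2d\xi .
\end{align*}
We have $\omega_\ell(z)\le\ell\langle\ell z_1\rangle^{-5/4}$ and
$\sum_{z_1}\ell\langle\ell z_1\rangle^{-5/4}\log(2+\ell|z_1|)\le C$. Hence
\[
\langle f_\nu,\omega_\ell f_\nu\rangle\le C\|F(0)\|^2+C\fint d_j|\hat f_\nu|^2d\xi .
\]
As $\|F(0)\|^2=\langle f_\nu,\iota_jf_\nu\rangle$, integration in $q$ proves the
first assertion. \qed

\subsection{Proof of Lemma~\ref{lem:ims}}

This is an IMS formula for a non-local operator, in the spirit of Lieb and Yau
\cite{LY}, with the roles of position and momentum exchanged. Fix $q$, and write
$\|g\|_\ell^2=\langle g,\omega_\ell g\rangle$. The $M_\nu$ are self-adjoint and
$\sum_\nu M_\nu^2=1$. Therefore
\begin{equation}\label{eq:ims}
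\langle f,Wf\rangle-\sum_\nu\langle f_\nu,Wf_\nu\rangle=\sum_{\nu,\mu}I_{\nu\mu},
\qquad I_{\nu\mu}=\langle f_\nu,[M_\nu,W]M_\mu f_\mu\rangle .
\end{equation}
By \eqref{eq:V}, the multiplier $M_\nu$ satisfies the hypothesis of
Lemma~\ref{lem:app} with $\ell=\ell_\nu$. Its symbol is supported in a disc of
radius $2\ell_\nu$, and on its support
\begin{equation}\label{eq:supp}
\ell_\nu/2\le\min\big(r(\xi),r(\xi+q)\big)\le2\ell_\nu .
\end{equation}
If $M_\nu\ne0$, then $2^{-\min(n,m)}$ is comparable to $\max(r(q),\ell_\nu)$. So
the number of non-zero $M_\nu$ with a given value of $\ell_\nu$ is bounded,
uniformly in $q$.

Let $\ell=\max(\ell_\nu,\ell_\mu)$ and $\ell'=\min(\ell_\nu,\ell_\mu)$. We claim
that
\begin{equation}\label{eq:I}
|I_{\nu\mu}|\le C(\ell'/\ell)^{1/2}\,\|f_\nu\|_{\ell_\nu}\|f_\mu\|_{\ell_\mu}.
\end{equation}
Granting this, the Schur test bounds \eqref{eq:ims} by
$C\sum_\nu\|f_\nu\|_{\ell_\nu}^2$, and the lemma follows by integration in $q$.

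To prove \eqref{eq:I}, take a smooth cut-off $\chi$ equal to $1$ near $0$ and
supported in $|p|\le1/8$. Split $W=W^\flat+W^\sharp$ according to
$\kappa=\kappa\chi(\cdot/\ell)+\kappa(1-\chi(\cdot/\ell))$. Since
$|\partial^s\kappa|\le C_s|p|^{-1-|s|}$, a dyadic decomposition in $p$ gives
\begin{equation}\label{eq:W}
|\partial^sW^\flat(z)|\le C_s\ell^{1+|s|}\langle\ell z\rangle^{-1-|s|},\qquad
|W^\sharp(z)|\le C\langle z\rangle^{-1}\langle\ell z\rangle^{-10}.
\end{equation}

\medskip\noindent
\textbf{Estimate on $W^\flat$.} If $\ell'\le\ell/8$, then by \eqref{eq:supp} the
supports of $M_\nu$ and $M_\mu$ are at distance at least $\ell/4$. Thus
$M_\nu M_\mu=0$ and $M_\nu W^\flat M_\mu=0$, and $W^\flat$ does not contribute.
Otherwise the two scales are comparable, and Lemma~\ref{lem:app}(i) and (ii) give
the required bound.

\medskip\noindent
\textbf{Estimate on $W^\sharp$.} Its contribution is
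\[
\langle M_\nu f_\nu,W^\sharp M_\mu f_\mu\rangle
-\langle f_\nu,W^\sharp M_\nu M_\mu f_\mu\rangle ,
\]
and the second term vanishes unless the scales are comparable. By
Lemma~\ref{lem:app}(i) and (iii), each term is at most
\[
C(\ell\ell')^{1/2}\|f_\nu\|_{\ell_\nu}\|f_\mu\|_{\ell_\mu}
\sum_z\langle z\rangle^{-1}\langle\ell z\rangle^{-10+5/4}.
\]
The sum is at most $C/\ell$. This proves \eqref{eq:I}, and completes the proof of
Proposition~\ref{prop:exch}. \qed

\appendix
\section{Weighted estimates for H\"older multipliers}

\begin{lemma}\label{lem:app}
Let $0<\ell\le4$. Let $M$ be a Fourier multiplier on the Hilbert space valued
functions on $\Lambda$, such that $\|M(\xi)\|\le1$ and
$\|M(\xi)-M(\xi')\|\le C(|\xi-\xi'|/\ell)^{3/4}$. Let $W^\flat$ satisfy
\eqref{eq:W}. Then, with constants independent of $\ell$:
\begin{enumerate}
\item[(i)] $\|Mg\|_\ell\le C\|g\|_\ell$.
\item[(ii)] $|\langle g,[M,W^\flat]g'\rangle|\le C\|g\|_\ell\|g'\|_\ell$.
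\item[(iii)] If $\hat g$ is supported in a disc of radius $2\ell$, then
$|g(z)|\le C\ell^{1/2}\langle\ell z\rangle^{5/8}\|g\|_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|[M,U_p]\|\le C(|p|/\ell)^{3/4}$. By Fourier inversion, for $\varphi$ in
a bounded subset of the Schwartz class,
\begin{equation}\label{eq:comm}
\|[M,\varphi(2^{-k}\ell\,\cdot)]\|\le C2^{-3k/4}.
\end{equation}
Let $J_0$ be the indicator of $\{|\ell z|<1\}$, and for $k\ge1$ let $J_k$ be that
of $\{2^{k-1}\le|\ell z|<2^k\}$. If $k\ge l+2$, apply \eqref{eq:comm} to a cut-off
equal to $1$ on the $l$-th shell and to $0$ on the $k$-th. This gives
\begin{equation}\label{eq:off}
\|J_kMJ_l\|+\|J_lMJ_k\|\le C2^{-3k/4}.
\end{equation}
On the $k$-th shell, $\omega_\ell^{1/2}$ is comparable to $\ell^{1/2}2^{-5k/8}$. So
the $(k,l)$ block of $\omega_\ell^{1/2}M\omega_\ell^{-1/2}$ has norm at most
$C2^{-|k-l|/8}$, which proves (i).

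Next we show that
\[
\|J_k[M,W^\flat]J_l\|\le C\ell\,2^{-\min(k,l)}\,2^{-3\max(k,l)/4}.
\]
For $|k-l|\ge2$ this follows from \eqref{eq:off} and \eqref{eq:W}. For
$|k-l|\le1$, we multiply $W^\flat$ by a smooth cut-off adapted to the two shells.
By \eqref{eq:W} the product has the form $\ell2^{-k}\varphi(2^{-k}\ell\,\cdot)$,
and \eqref{eq:comm} applies. Hence the $(k,l)$ block of
$\omega_\ell^{-1/2}[M,W^\flat]\omega_\ell^{-1/2}$ has norm at most
$C2^{-\max(k,l)/8-3\min(k,l)/8}$. This is summable, which proves (ii).

For (iii), multiply $\hat g$ by a smooth function equal to $1$ on its support,
whose Fourier coefficients are $O(\ell^2\langle\ell z\rangle^{-10})$. Then
\[
|g(z)|\le C\ell^2\sum_{z'}\langle\ell(z-z')\rangle^{-10}|g(z')|,
\]
and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\end{document}
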